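\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Locally polynomially integrable surfaces\\ and moments of caps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M\subset\mathbb R^n$ be a real analytic strictly convex hypersurface. Suppose that the volume of the section of its convex hull by a hyperplane, parallel and close to a tangent one, is a polynomial in the distance between the two. Agranovsky proved that if $M$ has contact of order higher than four with its osculating paraboloid at one non-degenerate point, then $M$ is an elliptic paraboloid. We give a short elementary proof, based on moments of small caps of $M$ instead of stationary phase expansions. The same proof works for contact with any quadric. An example shows that the contact condition cannot be omitted, even if all quadrics are allowed in the conclusion.
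\end{abstract}

\section{Introduction}

Following Agranovsky \cite{Ag1}, a body in $\mathbb R^n$ is called \emph{polynomially integrable} if, in each family of parallel hyperplanes meeting it, the volume of the section is a polynomial function of the position of the hyperplane. Among bodies with smooth boundary, this property singles out the ellipsoids of odd dimension \cite{Ag1,KMY}. Another proof is due to Boman \cite{Bo}.

In \cite{Ag2}, Agranovsky considered the local version of the property, in which one is given a piece of a convex hypersurface and only hyperplanes near the tangent ones are used. The main theorem of \cite{Ag2} characterizes elliptic paraboloids among such hypersurfaces. Its proof, which is also outlined in the survey \cite[Theorem 5.6]{ABKVY} and is the only one known to us, rests on an analysis of oscillating integrals with finite asymptotic expansions. In this article we deduce the theorem from the fact that a nonzero polynomial in one variable cannot vanish to an order exceeding its degree.

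These questions originate in Newton's lemma on ovals and in Arnold's problem \cite[Problem 1990-27]{Ar} on bodies from which hyperplanes cut off algebraic volumes. Vassiliev \cite{Va} excluded smooth bodies of this kind in even dimensions, and a recent preprint of Shan \cite{Sh} shows that the smooth convex ones in odd dimensions are ellipsoids. None of these results is used below.

\section{Definitions and main result}

Let $M\subset\mathbb R^n$ be a smooth connected hypersurface without boundary, not necessarily closed. We assume that $M$ is \emph{strictly convex}: for every $a\in M$, the set $M\setminus\{a\}$ lies strictly on one side of the tangent hyperplane $T_a(M)$. Let $\nu_a$ be the unit normal pointing to that side, let $\widehat M$ be the convex hull of $M$, and put, for small $t\ge0$,
$$
A_M^a(t)=\operatorname{vol}_{n-1}\big(\widehat M\cap(T_a(M)+t\nu_a)\big).
$$

\begin{definition}[\cite{Ag2}]
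$M$ is (locally) polynomially integrable if, for every $a\in M$, the function $A_M^a$ agrees with a polynomial on some interval $[0,\varepsilon_a)$, $\varepsilon_a>0$.
\end{definition}

No uniformity in $a$ is assumed, either for $\varepsilon_a$ or for the degree.

Write $M$ near a point $a$ as a graph $x_n=f(x')$, where $x'=(x_1,\dots,x_{n-1})$. The point $a$ is \emph{non-degenerate} if the Hessian of $f$ at $a'$ is invertible. The \emph{osculating paraboloid} at $a$ is the graph of the quadratic Taylor polynomial of $f$ at $a'$. It has \emph{contact of order higher than four} with $M$ if $d^3f_{a'}=d^4f_{a'}=0$.

\begin{theorem}[Agranovsky \cite{Ag2}]\label{T:main}
Let $n\ge3$ be odd, and let $M\subset\mathbb R^n$ be a connected, real analytic, strictly convex, polynomially integrable hypersurface. Assume that at some non-degenerate point $a^0\in M$ the osculating paraboloid has contact of order higher than four with $M$. Then an affine transformation takes $M$ onto an open part of the elliptic paraboloid $x_n=|x'|^2$.
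\end{theorem}

\subsection{Plan of the proof}

We integrate polynomials $P$ over the cap cut off from $M$ by the hyperplane $\langle\xi,x\rangle=t$, with respect to the measure $dx'$. For $P=1$ this gives the volume of the section, up to a factor independent of $t$. Differentiation in $\xi$ shows that every such moment is a polynomial in $t$ of degree less than $N+\deg P$, with one $N$ for all $P$. For $P=(x_n-|x'|^2)^{2N}$ the degree is thus less than $5N$, whereas the contact condition makes the moment $O(t^{5N})$. So the moment is zero, and since $P\ge0$, it follows that $P=0$ on the cap.

The idea of producing powers of $x_n-|x'|^2$ by differentiating in the direction, and of comparing a degree with an order of vanishing, is taken from \cite{Ag2}. The simplification is to apply it to a positive measure on the cap, where a trivial upper bound suffices and no asymptotic coefficient has to be found. This removes the cut-off functions, the Stokes formula, the stationary phase expansions and their differentiation, the Morse coordinates and the iterated Laplacians. Besides calculus, we use only Baire's theorem and the implicit function and identity theorems for real analytic functions.

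\section{Moments of caps}

\subsection{Preparations}\label{S:prep}

On a family of parallel hyperplanes, an invertible affine map multiplies mutual distances and $(n-1)$-volumes by constant factors. Hence it preserves polynomial integrability. By convexity, the Hessian at $a^0$ is definite. We may therefore assume that $a^0=0$ and that $M$ is parametrized near $0$ by $X(u)=(u,f(u))$, $u\in\mathbb R^{n-1}$, where
\begin{equation}\label{E:contact}
f(u)=|u|^2+O(|u|^5).
\end{equation}
Fix a closed ball $B$ centered at $0$, in a neighborhood of which $f$ is real analytic and has positive definite Hessian. Then $f(u)\ge c|u|^2$ on $B$ for some $c>0$.

For $\xi\in\mathbb R^n$ with $\xi_n>0$, the function $\varphi_\xi(u)=\langle\xi,X(u)\rangle$ is convex on $B$. For $\xi=e_n=(0,\dots,0,1)$ it equals $f$. Choose $\delta>0$ and an open ball $U\subset\{\xi_n>0\}$ centered at $e_n$ such that $\varphi_\xi>\delta$ on $\partial B$ for all $\xi\in U$. Put
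$$
h(\xi)=\min_B\varphi_\xi\le0,\qquad
\Omega=\{(\xi,t):\ \xi\in U,\ h(\xi)<t<\delta\}.
$$
The set $\Omega$ is open. It is connected, being a union of intervals that meet its connected subset $U\times(0,\delta)$. For $(\xi,t)\in\Omega$ and a real polynomial $P$ on $\mathbb R^n$, define
$$
D(\xi,t)=\{u\in B:\varphi_\xi(u)\le t\},\qquad
V_P(\xi,t)=\int_{D(\xi,t)}P(X(u))\,du .
$$

The convex body $D=D(\xi,t)$ lies in the interior of $B$. It is the projection of the section $\widehat M\cap\{\langle\xi,x\rangle=t\}$ along the $x_n$-axis. Indeed, this projection is convex and contains $\partial D$, and it misses $B\setminus D$ because over $B$ the set $\widehat M$ lies on or above the graph of $f$. The minimum $h(\xi)$ is attained in the interior of $B$, so the hyperplane $\langle\xi,x\rangle=h(\xi)$ is tangent to $M$ at some point $a$. Therefore
\begin{equation}\label{E:V1}
V_1(\xi,t)=\frac{\xi_n}{|\xi|}\,A_M^a\Big(\frac{t-h(\xi)}{|\xi|}\Big).
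\end{equation}

\subsection{Differentiation with respect to the direction}

The first lemma does not use polynomial integrability. Its identity is a form of the classical rule for differentiating a Radon transform \cite[Ch.~I]{GGV}. The proof of analyticity by polar coordinates is also standard; compare \cite[Lemma 3.1]{GHL}.

\begin{lemma}\label{L:diff}
Every $V_P$ is real analytic in $\Omega$, and
\begin{equation}\label{E:diff}
\partial_tV_{x_jP}=-\partial_{\xi_j}V_P,\qquad j=1,\dots,n.
\end{equation}
\end{lemma}

\begin{proof}
Both claims are local, so we may fix $u^0\in B$ and work on the open subset of $\Omega$ where $\varphi_\xi(u^0)<t$. Along each ray $u^0+s\theta$, $\theta\in S^{n-2}$, the convex function $\varphi_\xi$ starts below $t$ and exceeds $t$ on reaching $\partial B$. Hence it takes the value $t$ at exactly one $s=r(\theta,\xi,t)>0$, and its derivative $\kappa$ in $s$ is positive there. By the implicit function theorem, $r$ is real analytic. Differentiating the equation $\langle\xi,X(u^0+r\theta)\rangle=t$ gives
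$$
\partial_tr=1/\kappa,\qquad \partial_{\xi_j}r=-X_j(u^0+r\theta)/\kappa .
$$
In polar coordinates centered at $u^0$,
$$
V_P(\xi,t)=\int_{S^{n-2}}\int_0^{r(\theta,\xi,t)}P(X(u^0+s\theta))\,s^{n-2}\,ds\,d\theta .
$$
The inner integral is real analytic in $(\theta,\xi,t)$ and the sphere is compact, so $V_P$ is real analytic. The parameters $\xi,t$ occur only in the upper limit. Thus, with $X$ evaluated at $u^0+r\theta$, both sides of \eqref{E:diff} are equal to
$\int_{S^{n-2}}X_j\,P(X)\,r^{n-2}\kappa^{-1}\,d\theta$.
\end{proof}

\subsection{Polynomiality of the moments}

\begin{lemma}\label{L:poly}
There is an integer $N\ge1$ such that $\partial_t^{N+k}V_P=0$ in $\Omega$ for all $k\ge0$ and all polynomials $P$ of degree at most $k$.
\end{lemma}

\begin{proof}
For fixed $\xi\in U$, formula \eqref{E:V1} shows that $V_1(\xi,\cdot)$ is a polynomial near the left end of the interval $(h(\xi),\delta)$. By analyticity it is a polynomial on the whole interval. Hence $\Omega$ is the union of the relatively closed sets $\{\partial_t^NV_1=0\}$, $N=1,2,\dots$ By Baire's theorem one of them has an interior point. Since $V_1$ is analytic and $\Omega$ is connected, $\partial_t^NV_1=0$ throughout $\Omega$ for this $N$.

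This is the case $k=0$. The general case follows by linearity and induction on $k$, because \eqref{E:diff} gives
$$
\partial_t^{N+k+1}V_{x_jP}=-\partial_{\xi_j}\partial_t^{N+k}V_P .
$$
\end{proof}

\subsection{End of the proof of Theorem \ref{T:main}}\label{S:end}

Take $P=(x_n-|x'|^2)^{2N}$, which has degree $4N$. By Lemma \ref{L:poly},
$$
V_P(e_n,t)=\int_{\{u\in B:\ f(u)\le t\}}\big(f(u)-|u|^2\big)^{2N}\,du,\qquad 0<t<\delta,
$$
is a polynomial in $t$ of degree less than $5N$. By \eqref{E:contact} the integrand is $O(|u|^{10N})$, and $|u|^2\le t/c$ on the domain of integration. So this polynomial is $O(t^{5N})$ as $t\to0+$, and therefore it is zero.

The integrand is continuous and nonnegative, so $f(u)=|u|^2$ near $0$. The analytic function $x_n-|x'|^2$ thus vanishes on a nonempty open subset of the connected manifold $M$, and hence on all of $M$. \qed

\section{Concluding remarks}

\subsection{Contact with other surfaces}

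The contact condition in Theorem \ref{T:main} excludes ellipsoids and hyperboloids. The proof covers them too: take $d=2$ in the following statement.

\begin{proposition}
Let $M\subset\mathbb R^n$, $n\ge3$, be connected, real analytic, strictly convex and polynomially integrable, and let $a\in M$ be non-degenerate. If a real polynomial $Q$ of degree at most $d$ satisfies $Q(x)=O(|x-a|^{2d+1})$ as $x\to a$ in $M$, then $Q=0$ on $M$.
\end{proposition}

\begin{proof}
Choose affine coordinates with $a=0$ and $f(u)=|u|^2+O(|u|^3)$. Nothing more about \eqref{E:contact} was used before Section \ref{S:end}. For $P=Q^{2N}$, the polynomial $V_P(e_n,t)$ has degree less than $(2d+1)N$ and is $O(t^{(2d+1)N})$. Hence it is zero, and we conclude as in Section \ref{S:end}.
\end{proof}

\subsection{The contact condition cannot be omitted}

It was conjectured in \cite{Ag2} that every smooth strictly convex locally polynomially integrable hypersurface is a quadric. The following example, which we have not seen used for this purpose, shows that this fails. For $n=3$ it is a piece of Steiner's quartic surface.

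\begin{proposition}
For odd $n\ge3$, the connected real analytic hypersurface
$$
\Sigma=\{x\in(0,\infty)^n:\ \sqrt{x_1}+\dots+\sqrt{x_n}=1\}
$$
is strictly convex and polynomially integrable, all its points are non-degenerate, and it lies in no quadric.
\end{proposition}

\begin{proof}
Parametrize $\Sigma$ by $x_j=v_j^2$, where $v_j>0$ and $\sum v_j=1$. Fix the point $a$ with parameter $v=b$. On $\Sigma$ we have
$$
\ell(x):=\sum_{j=1}^n\frac{x_j}{b_j}-1=\sum_{j=1}^n\frac{(v_j-b_j)^2}{b_j}.
$$
So $\{\ell=0\}$ is the tangent hyperplane at $a$, the point $a$ is non-degenerate, and $\ell>0$ on $\Sigma\setminus\{a\}$. For small $t>0$, the cap $\Sigma\cap\{\ell\le t\}$ is given by $v'\in b'+\sqrt t\,E$, where $E=-E$ is a solid ellipsoid in $\mathbb R^{n-1}$ independent of $t$. As in Section \ref{S:prep}, the cap and the section $\widehat\Sigma\cap\{\ell=t\}$ have the same projection along the $x_n$-axis. The volume of this projection is
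$$
2^{n-1}\,t^{\frac{n-1}2}\int_E\ \prod_{j=1}^{n-1}\big(b_j+\sqrt t\,w_j\big)\,dw .
$$
In the product, odd powers of $\sqrt t$ come with odd functions of $w$, whose integrals vanish. Since $n$ is odd, the volume is a polynomial in $t$. Hence $A_\Sigma^a$ is a polynomial near $0$.

Finally, let a polynomial $Q$ of degree at most $2$ vanish on $\Sigma$. Then $Q(v_1^2,\dots,v_n^2)$ vanishes on the hyperplane $\sum v_j=1$, and by symmetry on all the $2^n\ge8$ hyperplanes $\sum\pm v_j=1$. Its degree is at most $4$, so $Q=0$.
\end{proof}

The hypersurface $\Sigma$ is not closed in $\mathbb R^n$, so the example does not decide the conjecture for complete unbounded hypersurfaces.

\end{document}
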